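\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Classification of holomorphic Cartan geometries on Hopf manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[subsection]
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Remark}{Remark}[subsection]
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Corollary}{Corollary}[subsection]
\newtheorem{Example}{Example}[subsection]

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Pol{Pol}
\DeclareMathOperator\diag{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mf}{\mathfrak}

\begin{document}

\maketitle

\begin{abstract}
We classify the holomorphic Cartan geometries, flat or curved and with an arbitrary model, on all Hopf manifolds, primary or secondary, of any dimension $n\geq2$. Each of them is a flat geometry together with a closed $2$-form in a finite dimensional space. A flat geometry either comes from an attracting fixed point in the model, or belongs to an explicit family which exists only on linear Hopf manifolds. The main step is to find all the models whose Cartan geometries can have an isolated singularity. We deduce the optimal order of a model in terms of the resonances, and an exact criterion for the existence of curved geometries.
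\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

A \textbf{Hopf manifold} is a compact complex manifold $M$ of dimension $n\geq 2$ whose universal cover is $W:=\C^n\setminus\{0\}$. We write $M=W/\Gamma$. The manifold is \emph{primary} if $\Gamma$ is generated by a contraction $\gamma$, and \emph{secondary} otherwise. It is \emph{linear} if $\Gamma$ is conjugate to a subgroup of $GL(n,\C)$.

Madera \cite{Ma} proved that every primary Hopf manifold carries a flat holomorphic \textbf{Cartan geometry}, with a model built from the resonances of $\gamma$. This raises three questions. Which other models occur? For a given model, what are all the geometries? Can they be curved? In this paper we answer these questions for every Hopf manifold and every model.

\subsection{Geometric structures on Hopf manifolds}\label{history}

Linear Hopf manifolds are affine. Ornea and Verbitsky \cite{OV} constructed the flat affine connection directly, by a cohomological method, when $\gamma$ is not resonant. Madera \cite{Ma} extended this method to all primary Hopf manifolds. He obtains an integrable $G$-structure and a flat Cartan geometry whose isotropy group consists of jets of order $r$, where $r$ is the maximal length of a resonance, and he deduces the Poincar\'e--Dulac theorem. Going in the other direction, Boureau \cite{Bou} started from the normal form. He showed that every Hopf manifold, primary or secondary, is modelled on $\C^n$ with the group generated by the translations and the sub-resonant polynomials of Guysinsky and Katok \cite{GK}. He also classified the flat structures with this particular model.

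Two other classes of models have been studied in depth. McKay and Pokrovskiy \cite{MP} treated the flat structures on primary Hopf surfaces modelled on the line bundles $\mathcal O(k)\to\mathbb P^1$. McKay \cite{Mc13} treated parabolic and reductive geometries in all dimensions. He proved in particular that a Hopf manifold with a parabolic geometry has a flat one with the same model. His starting point is that such geometries extend across the origin of $\C^n$ \cite{Mc09,Mc13}, and he points out that this fails for general models.

\subsection{Description of the results}\label{description}

Let $G$ be any complex Lie group and $H$ a closed complex subgroup such that $X=G/H$ is connected, of dimension $n$. We do not assume that $G$ is algebraic or connected, or that it acts effectively.

We first reduce curved geometries to flat ones (Theorem \ref{thm:reduction}). \emph{The Cartan geometries of type $(G,H)$ on $M$ correspond bijectively to the pairs formed by a flat geometry of type $(G,H)$ and a closed holomorphic $2$-form on $M$ with values in its flat adjoint bundle.} These forms are polynomial and form a finite dimensional space. In particular every geometry deforms, on the same principal bundle, to a flat one.

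We then list the flat geometries (Theorem \ref{thm:flat}). \emph{There are exactly two types. Either the developing map identifies $\C^n$ with the basin of an attracting fixed point of the holonomy in $X$, or $M$ is linear and the developing map is radial.} Radial maps are explicit (Section \ref{radial}). They exist only when $X$ is the total space of $\mathcal O(k)\to\mathbb P^{n-1}$, with $k\geq1$, or a quotient of $W$ by homotheties, and when $G$ acts through one of the Lie algebras in a short list.

This dichotomy comes from a local statement which involves no contraction (Theorem \ref{thm:removable}). \emph{Isolated singularities of holomorphic Cartan geometries of type $(G,H)$ are always removable if and only if the model is not radial.} To prove it, we classify the finite dimensional Lie algebras of vector fields which fix a point and are transitive around it (Theorem \ref{thm:local}). This is an infinitesimal counterpart of the work of Huckleberry and Snow \cite{HS} on strictly pseudoconcave homogeneous manifolds, where cones and positive line bundles also appear. Our vector fields need not be complete, and the proof is independent of theirs.

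Section \ref{applications} contains two applications. The first concerns the order of the model, that is, the number of derivatives needed to determine an element of $H$. \emph{For $r\geq2$, the order $r$ of \cite{Ma} can be lowered to $r-1$, and $r-1$ is optimal for every set of eigenvalues. Among algebraic models, $r$ is optimal} (Theorem \ref{thm:order}). The second concerns curvature. \emph{A primary Hopf manifold carries a curved effective Cartan geometry if and only if some resonant monomial involves two different variables. On a Hopf surface, every effective Cartan geometry is flat} (Theorem \ref{thm:curved}).

Unlike \cite{Ma} and \cite{OV}, we use the Poincar\'e--Dulac theorem and do not reprove it.

\section{Geometric preliminaries}\label{prelim}

The letter $B$ denotes a ball or a polydisc centred at $0$ in $\C^n$, and $B^*=B\setminus\{0\}$. By Hartogs' theorem, holomorphic tensor fields on $B^*$ extend to $B$, and we keep the same name for the extension. We denote by $\mathcal D^k(\C^n)$ the algebraic group of $k$-jets of germs of biholomorphisms of $(\C^n,0)$.

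\subsection{Holomorphic Cartan geometries}\label{cartan}

Fix a model $(G,H)$ as above, with Lie algebras $\mf g\supset\mf h$ and base point $o\in X$. An element $a\in\mf g$ defines the vector field $a_X(x)=\frac{d}{dt}\big|_{t=0}\exp(ta)x$. These fields form a transitive Lie algebra $\mf g_X$. The model is \emph{effective} if $G$ acts faithfully on $X$, and \emph{algebraic} if $G$ is a linear algebraic group and $H$ an algebraic subgroup. Its \emph{order} is the least $k$ such that every element of $H$ with trivial $k$-jet at $o$ acts trivially on $X$. We apply the same words to geometries with this model.

\begin{Definition}
(\cite{Sh}) A holomorphic Cartan geometry of type $(G,H)$ on a complex manifold is a holomorphic principal $H$-bundle $P$ with a holomorphic $1$-form $\eta:TP\to\mf g$ which is an isomorphism at each point, is $\Ad$-equivariant under $H$, and reproduces the generators of the action of $H$. It is flat if $\mathrm d\eta+\frac12[\eta,\eta]=0$.
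\end{Definition}

Isomorphisms of geometries will always cover the identity of the base. The form $\eta$ is the restriction of a unique principal connection $\theta$ on the $G$-bundle $Q=P\times_HG$. A local section $\sigma$ of $Q$ gives a $\mf g$-valued form $A=\sigma^*\theta$ and a map $\delta$ with values in $X$, characterized by
$$
P_z=\{\sigma(z)g~\vert~g\,o=\delta(z)\}.
$$
We call $(\delta,A)$ a \textbf{presentation} of the geometry. In the trivialization given by $\sigma$ we have $\theta=\Ad(g^{-1})A+g^{-1}\mathrm dg$. Reducing modulo $\mf h$, we see that a pair $(\delta,A)$ presents a Cartan geometry if and only if the linear map
$$
(D^A\delta)_z:v\longmapsto \mathrm d_z\delta(v)+A(v)_X(\delta(z))
$$
is invertible for every $z$. The geometry is flat if and only if $\mathrm dA+\frac12[A,A]=0$. The \textbf{anchor} of the presentation is the family of surjective linear maps
$$
\kappa_z:\mf g\longrightarrow T_z,\qquad \kappa_z(a)=(D^A\delta)_z^{-1}\big(a_X(\delta(z))\big).
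$$
If $\sigma$ is replaced by $\sigma u$, where $u$ takes values in $G$, then $(\delta,A,\kappa)$ becomes
\begin{equation}\label{gauge}
\big(u^{-1}\delta,\ \Ad(u^{-1})A+u^{-1}\mathrm du,\ \kappa\circ\Ad(u)\big).
\end{equation}

\subsection{Connections near a puncture}

The first part of the next lemma is a special case of \cite{ASY}. The second is due to Buchdahl and Harris \cite{BH} for vector bundles, and to Biswas \cite{Bi} for affine algebraic groups. We give the proofs, since we need arbitrary $G$.

\begin{Lemma}\label{lem:puncture}
Let $B$ be a polydisc or $\C^n$.
\begin{enumerate}
\item Every holomorphic map $u:B^*\to G$ extends to $B$.
\item Every holomorphic principal $G$-bundle over $B^*$ with a holomorphic connection has a holomorphic section.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The form $u^{-1}\mathrm du$ extends to $B$ and satisfies the Maurer--Cartan equation. It therefore equals $v^{-1}\mathrm dv$ for some $v:B\to G$, and $uv^{-1}$ is constant.

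2. Write $B=B'\times\Delta$ with $\Delta\subset\C$, and fix $c\in\Delta\setminus\{0\}$. Parallel transport along the segments issued from $(0,c)$ gives a holomorphic section over $B'\times\{c\}$. For $z'\neq0$ the connection is flat over the simply connected curve $\{z'\}\times\Delta$. Parallel transport in these curves thus gives a holomorphic section $\sigma$ over $(B'\setminus\{0\})\times\Delta$.

Now let $c'\in\Delta\setminus\{0\}$, and join $c$ to $c'$ by a path in $\Delta\setminus\{0\}$. Transport along this path, and then inside a small disc around $c'$, makes sense for all $z'\in B'$. It gives a holomorphic section near $(0,c')$ which agrees with $\sigma$ where $z'\neq0$. Hence $\sigma$ extends to $B^*$.
\end{proof}

The following observation will allow us to remove the curvature, even when $\delta$ is singular at the origin.

\begin{Lemma}\label{lem:nondeg}
Let $\delta:B^*\to X$ be holomorphic, and let $A,A'$ be holomorphic $\mf g$-valued $1$-forms on $B$ which agree at $0$. If $D^A\delta$ is invertible on $B^*$, then $D^{A'}\delta$ is invertible on a punctured neighbourhood of $0$.
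\end{Lemma}

\begin{proof}
The anchor $\kappa$ of $(\delta,A)$ extends holomorphically to $B$, and
$$
(D^A\delta)^{-1}\circ D^{A'}\delta=\id+\kappa\circ(A'-A).
$$
The right hand side is holomorphic on $B$ and is the identity at $0$.
\end{proof}

\section{Resonances of a contraction}\label{resonances}

\subsection{The Euler field of a Hopf manifold}\label{euler}

Let $M=W/\Gamma$ be a Hopf manifold. The elements of $\Gamma$ extend to automorphisms of $\C^n$ fixing $0$. By Kodaira \cite{Ko} and Hasegawa \cite[Theorem 2.1 and Corollary 2.2]{Has}, $\Gamma$ contains a contraction $\gamma$ generating a subgroup of finite index. Replacing $\gamma$ by a power, we may assume that this subgroup is normal. Then $\gamma$ is central, because it is not conjugate to $\gamma^{-1}$. We fix such a $\gamma$, and we take the generator when $M$ is primary.

Let $\beta=(\beta_1,\dots,\beta_n)$ be the eigenvalues of $\mathrm d_0\gamma$, so that $0<|\beta_j|<1$. A \textbf{resonance} is a relation $\beta_j=\beta^p$ with $p\in\N^n$, and its length is $|p|=p_1+\dots+p_n$. As in \cite{Ma}, we allow the trivial relations and denote by $r\geq1$ the maximal length. We use the Poincar\'e--Dulac theorem in the following form (\cite{Ar}, \cite[Appendix]{Hae}; see also \cite{IO}).

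\begin{Theorem}[Poincar\'e--Dulac]\label{thm:PD}
In suitable global coordinates of $\C^n$ we have $\gamma=\gamma_s\gamma_u=\gamma_u\gamma_s$, where $\gamma_s=\diag(\beta_1,\dots,\beta_n)$ and $\mathrm d_0\gamma_u$ is unipotent. Two germs with eigenvalues $\beta$ and with the same $r$-jet are holomorphically conjugate.
\end{Theorem}

We work in these coordinates. Set $w_j=\log|\beta_j|/\log\max_i|\beta_i|$, so that $w_j\geq1$, and
$$
E=\sum_jw_jz_j\partial_j,\qquad \varphi_t(z)=(t^{w_1}z_1,\dots,t^{w_n}z_n)\quad(t\geq0).
$$

\begin{Lemma}\label{lem:jordan}
\begin{enumerate}
\item Every germ of biholomorphism of $(\C^n,0)$ commuting with $\gamma$ is polynomial, commutes with $\gamma_s$ and $\varphi_t$, and preserves $E$. This applies to the elements of $\Gamma$.
\item Let $\mathcal V$ be a finite dimensional $\gamma^*$-stable space of germs at $0$ of holomorphic tensor fields. Then $\mathcal V$ is stable under $\gamma_s^*$ and $\gamma_u^*$, and these are the semisimple and unipotent parts of $\gamma^*\vert_{\mathcal V}$.
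\end{enumerate}
\end{Lemma}

\begin{proof}
For every $k$, the decomposition $\gamma=\gamma_s\gamma_u$ induces the Jordan decomposition of the $k$-jet of $\gamma$ in $\mathcal D^k(\C^n)$. A germ commuting with $\gamma$ therefore commutes with $\gamma_s$ to all orders. Its monomials $z^pe_j$ satisfy $\beta^p=\beta_j$, hence $|p|\leq r$ and $\sum_ip_iw_i=w_j$. This proves 1.

The map from $\mathcal V$ to $k$-jets of tensors commutes with $\gamma^*$, hence with its semisimple part. So the semisimple part of $\gamma^*\vert_{\mathcal V}$ agrees with $\gamma_s^*$ to all orders, which proves 2.
\end{proof}

\subsection{Equivariant forms}

Let $\rho:\Gamma\to G$ be a homomorphism. A holomorphic $\mf g$-valued form $\alpha$ on $\C^n$ is \emph{$\rho$-equivariant} if $f^*\alpha=\Ad(\rho(f))\alpha$ for all $f\in\Gamma$. We set
\begin{align*}
\mathcal A_\rho&=\{\rho\text{-equivariant $1$-forms } A \text{ with } \iota_EA=0\},\\
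\mathcal Z_\rho&=\{\rho\text{-equivariant $2$-forms } F \text{ with } \mathrm dF=0\}.
\end{align*}
By Hartogs' theorem, $\mathcal Z_\rho$ is the space of closed holomorphic $2$-forms on $M$ with values in the flat bundle defined by $\Ad\circ\rho$.

\begin{Lemma}\label{lem:forms}
The space $\mathcal Z_\rho$ is finite dimensional. Its elements are polynomial, and involve only monomials $z^p\mathrm dz_i\wedge\mathrm dz_l$ for which $\beta^p\beta_i\beta_l$ is an eigenvalue of $\Ad(\rho(\gamma))$. The map $\mathrm d:\mathcal A_\rho\to\mathcal Z_\rho$ is an isomorphism, and the elements of $\mathcal A_\rho$ vanish at $0$.
\end{Lemma}

\begin{proof}
The components of an equivariant form in a basis of $\mf g$ span a finite dimensional $\gamma^*$-stable space. The eigenvalues of $\gamma^*$ on it are eigenvalues of $\Ad(\rho(\gamma))$. By Lemma \ref{lem:jordan}, these components are sums of eigenvectors of $\gamma_s^*$ for the same eigenvalues. Since $|\beta_j|<1$, only finitely many monomials qualify. This applies to forms of any degree.

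On polynomial forms of positive degree, the Lie derivative $\mathcal L_E$ is diagonal with positive eigenvalues. It commutes with $\mathrm d$, $\iota_E$ and $\Gamma$. By Cartan's formula, $F\mapsto\mathcal L_E^{-1}\iota_EF$ is then inverse to $\mathrm d:\mathcal A_\rho\to\mathcal Z_\rho$. Finally, the linear terms of the equation $\iota_EA=0$ say that $A$ vanishes at $0$.
\end{proof}

\section{Isolated singularities of Cartan geometries}\label{local}

No contraction appears in this section.

\subsection{Radial algebras and radial models}\label{radial}

Let $R=\sum_jz_j\partial_j$, and let $\Pol_k$ be the space of homogeneous polynomials of degree $k$ on $\C^n$. We have
\begin{equation}\label{bracket}
[pR,qR]=(l-k)\,pq\,R\qquad(p\in\Pol_k,\ q\in\Pol_l).
\end{equation}

\begin{Definition}
A \textbf{radial algebra} is a Lie algebra of vector fields on $\C^n$ of the form
$$
\mf a=\mf s\oplus\mf n\qquad\text{or}\qquad\mf a=\mf s\oplus\C R\oplus\mf n,
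$$
where $\mf s$ is the algebra $\mf{sl}(n,\C)$ or $\mf{sp}(n,\C)$ of linear fields ($n$ even in the second case), and where $\mf n=0$ or $\mf n=\Pol_k\cdot R$ for some $k\geq1$.
\end{Definition}

Such an algebra vanishes at $0$ and is transitive on $W$. We attach to it a simply connected manifold $X_{\mf a}$ and a local biholomorphism $\varpi:W\to X_{\mf a}$.

If $\mf n=0$, then $X_{\mf a}=W$ and $\varpi=\id$. If $\mf n=\Pol_k\cdot R$, then $X_{\mf a}$ is the total space of $\mathcal O(k)\to\mathbb P^{n-1}$. Its points are the pairs $(\ell,q)$, where $\ell\subset\C^n$ is a line and $q$ is a homogeneous function of degree $k$ on $\ell$. We put $\varpi(z)=(\C z,q_z)$, where $q_z(z)=1$. This map is $GL(n,\C)$-equivariant. It sends the flow $z\mapsto(1-ktp(z))^{-1/k}z$ of $pR$ to the flow $(\ell,q)\mapsto(\ell,q-ktp\vert_\ell)$. In both cases, $\mf a$ is thus the pullback by $\varpi$ of the Lie algebra of a transitive Lie group action on $X_{\mf a}$.

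\begin{Definition}
A \textbf{radial map} to $X$ is a map $\delta_0=c\circ\varpi:W\to X$, where $\mf a$ is a radial algebra, $c:X_{\mf a}\to X$ is a covering, and $\delta_0^*\mf g_X=\mf a$. The model $(G,H)$ is \textbf{radial} if it admits a radial map.
\end{Definition}

The terminology, and these examples in dimension $2$, come from \cite{MP}.

\begin{Lemma}\label{lem:radial}
Let $\mf a$ be a radial algebra.
\begin{enumerate}
\item A germ of vector field at $0$ commuting with $\mf s$ belongs to $\C R$.
\item A germ of biholomorphism of $(\C^n,0)$ normalizing $\mf a$ can be written in a unique way as $\exp(Y)\circ\Lambda$, with $Y\in\mf n$ and $\Lambda$ linear.
\item Every local biholomorphism $\delta:B^*\to X$ with $\delta^*\mf g_X=\mf a$ is the restriction of a radial map.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $z\neq0$. The stabilizer of $z$ in $\mf{sl}(n,\C)$ contains the maps $v\mapsto\lambda(v)z$ with $\lambda(z)=0$. Its stabilizer in $\mf{sp}(n,\C)$ contains the maps $v\mapsto\omega(u,v)u$ with $\omega(u,z)=0$, where $\omega$ is the symplectic form. In both cases the common kernel is $\C z$. A field commuting with $\mf s$ is therefore of the form $\psi R$. The function $\psi$ is $\mf s$-invariant, hence constant.

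2. Such a germ $f$ sends $\mf s$ to a Levi subalgebra of $\mf a$. By Malcev's theorem, there is $Y\in[\mf a,\mathrm{rad}\,\mf a]=\mf n$ such that $\Lambda=\exp(-Y)\circ f$ normalizes $\mf s$. By 1, $\Lambda_*R$ is a multiple of $R$, and comparing linear parts gives $\Lambda_*R=R$. So $\Lambda$ is linear. It is equal to $\mathrm d_0f$, whence the uniqueness.

3. The isomorphism $\delta^*:\mf g_X\to\mf a$ lets one simply connected Lie group act transitively on both $X$ and $X_{\mf a}$. For $z\in B^*$, the points $\delta(z)$ and $\varpi(z)$ have the same isotropy algebra. The isotropy group of $\varpi(z)$ is connected, since $X_{\mf a}$ is simply connected. So there is an equivariant covering $c:X_{\mf a}\to X$ with $c(\varpi(z))=\delta(z)$. The maps $\delta$ and $c\circ\varpi$ agree at $z$ and send each field of $\mf a$ to the same field on $X$. They coincide because $\mf a$ is transitive on $B^*$.
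\end{proof}

\begin{Remark}
The deck transformations of $c$ commute with the action of $\mf a$. If $X_{\mf a}=W$, they are homotheties, by the argument used for 1. If $X_{\mf a}=\mathcal O(k)$, they are trivial, because the stabilizer of $(\ell,0)$ in $SL(n,\C)$ or $Sp(n,\C)$ fixes no other point. So for a radial model, $X$ is $\mathcal O(k)$ or a quotient of $W$ by a discrete group of homotheties.
\end{Remark}

\subsection{Lie algebras with an isolated fixed point}

Besides the theorems of Lie and Levi, we need three classical results.
\begin{enumerate}[label=(\roman*)]
\item A semisimple Lie algebra of germs of holomorphic vector fields vanishing at $0$ is linear in suitable holomorphic coordinates \cite{GS,Ku}.
\item A connected semisimple subgroup of $GL(n,\C)$ with no open orbit in $\C^n$ has a nonconstant invariant polynomial. This follows from Rosenlicht's theorem and the absence of characters \cite[Sections 2.3 and 3.2]{PV}.
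\item A connected semisimple subgroup of $GL(n,\C)$ which is transitive on $W$ is conjugate to $SL(n,\C)$ or $Sp(n,\C)$. Indeed, a maximal compact subgroup $K$ is transitive on $\mathbb P^{n-1}$, so $K\cdot U(1)$ is transitive on $\mathbb S^{2n-1}$, and the classification of compact groups transitive on spheres applies \cite{MS,Bor}.
\end{enumerate}

\begin{Theorem}\label{thm:local}
Let $n\geq2$, and let $\mf a$ be a finite dimensional Lie algebra of holomorphic vector fields on $B$. Assume that its elements vanish at $0$ and span the tangent space at every point of $B^*$. Then $\mf a$ is a radial algebra in suitable local coordinates centred at $0$.
\end{Theorem}

\begin{proof}
Let $\mf a=\mf s\oplus\mf r$ be a Levi decomposition, with radical $\mf r$. By (i) we may assume that $\mf s$ is linear. Let $L\subset GL(n,\C)$ be the corresponding connected group and $K$ a maximal compact subgroup. We take for $B$ a $K$-invariant ball, which we shrink when needed. If $\mf r=0$, then all the orbits of $L$ in $W$ are open, and we conclude by (iii). So we assume that $\mf r\neq0$.

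The local flows of $\mf a$ are transitive on $B^*$ and normalize $\mf r$. Hence the values of $\mf r$ form a subbundle $\mathcal F\subset TB^*$ of constant rank $d\geq1$. It is a foliation invariant under $\mf a$.

\medskip
\emph{Step 1: $d=1$.} Let $\mathcal U$ be the image of $\bigwedge^d\mf r$ in the space of $d$-vector fields on $B$. It is a nonzero finite dimensional $\mf a$-module for the Lie derivative. Over $B^*$, its elements are sections of the line bundle $\bigwedge^d\mathcal F$. By Lie's theorem, there is a character $\chi$ of $\mf r$ such that
$$
\mathcal U_\chi=\{u\in\mathcal U~\vert~\mathcal L_Yu=\chi(Y)u\text{ for all }Y\in\mf r\}
$$
is nonzero. Since $\mf r$ is an ideal, $\mathcal U_\chi$ is stable under $\mf a$, by the usual invariance lemma. The common zero set of $\mathcal U_\chi$ is thus invariant under $\mf a$, so it does not meet $B^*$.

Divide a nonzero element of $\mathcal U$ by the greatest common divisor of its coefficients at $0$. We get a $d$-vector field $\xi$ whose zero set has codimension at least $2$. Over $B^*$ it is a section of a line bundle, so it has no zero there. A basis of $\mathcal U_\chi$ can now be written $f_0\xi,\dots,f_m\xi$, where the $f_i$ are holomorphic on $B$ and have no common zero in $B^*$. The quotients $f_i/f_j$ are annihilated by $\mf r$. We distinguish two cases.

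Suppose that all the $f_i$ vanish at $0$. Then $f=(f_0,\dots,f_m)$ has an isolated zero, so it has finite fibres near $0$. It sends each local leaf of $\mathcal F$ into a line of $\C^{m+1}$. Hence $d=1$.

Suppose instead that $f_0(0)\neq0$. Then $u=f_0\xi$ has no zero in $B^*$, and it is the image of a constant element $c\in\bigwedge^d\mf r$. For $z\in B^*$, let $\pi_z:\mf r\to\mathcal F_z$ be the evaluation. The contraction $\alpha\mapsto\iota_\alpha u(z)$ is an isomorphism from $\bigwedge^{d-1}\mathcal F_z^*$ onto $\mathcal F_z$, and
$$
\pi_z\big(\iota_{\pi_z^*\alpha}\,c\big)=\iota_\alpha u(z).
$$
So $\pi_z$ has a right inverse $\tau_z$ depending holomorphically on $z\in B^*$. The projectors $\tau_z\pi_z\in\mathrm{End}(\mf r)$ extend across $0$ to a holomorphic family of projectors of rank $d$. Choose a frame of their images near $0$, and evaluate it. We obtain $d$ holomorphic vector fields which vanish at $0$ and are independent at all other points. The $n\times d$ matrices of rank less than $d$ form a variety of codimension $n-d+1$. The locus where our fields are dependent therefore has dimension at least $d-1$ at $0$. Again $d=1$.

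\medskip
\emph{Step 2: a generator of $\mathcal F$ commuting with $\mf s$.} Now $\xi$ is a vector field, and every holomorphic field tangent to $\mathcal F$ is a holomorphic multiple of $\xi$. Note that $\mf s\neq0$, since $n\geq2$. For $g\in K$ we have $g^*\xi=h_g\xi$ with $h_g$ a unit. The map $g\mapsto h_g(0)$ is a character of $K$, so it is trivial. The average $Z=\int_Kg^*\xi\,\mathrm dg$ is therefore another generator of $\mathcal F$ near $0$, and it commutes with $\mf s$.

We have $Z(0)=0$. Otherwise, choose local coordinates in which $Z=\partial_1$. A field $Y\in\mf a$ preserves $\mathcal F$, so its last $n-1$ components do not depend on the first variable. They vanish at $0$, hence on the first axis. This contradicts transitivity on $B^*$.

\medskip
\emph{Step 3: $L$ is transitive on $W$.} The fields of $\mf s$ and $Z$ span the tangent space at each point of $B^*$. Their flows preserve $\mf s$, so the dimension of the $L$-orbits is constant on $B^*$, and hence on $W$ by homogeneity. Suppose that it is less than $n$. Let $\mathcal N$ be the common zero set of the $L$-invariant homogeneous polynomials of positive degree. By (ii), $\mathcal N$ is a proper algebraic cone. It is not reduced to $0$, since it contains the highest weight vectors of any nontrivial irreducible summand of $\C^n$.

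Let $q$ be one of these polynomials. For small $t$, the function $q\circ\exp(tZ)$ is $K$-invariant and vanishes at $0$. Its homogeneous components are invariant, so it vanishes on $\mathcal N$. Near $0$, the set $\mathcal N$ is thus stable under the flow of $Z$, as well as under $L$. It then has nonempty interior, which is a contradiction. So all the orbits of $L$ in $W$ are open, and $L$ is transitive.

\medskip
\emph{Step 4: the radical.} By (iii) we may assume that $\mf s$ is $\mf{sl}(n,\C)$ or $\mf{sp}(n,\C)$. By Lemma \ref{lem:radial}, $Z\in\C R$. Hence $\mf r=\Psi\cdot R$, where $\Psi$ is a finite dimensional $\mf s$-module of holomorphic functions. The $\mf s$-modules $\Pol_k$ are irreducible and pairwise non-isomorphic. Taking Taylor components, we get $\Psi=\bigoplus_{k\in I}\Pol_k$ for a finite set $I\subset\N$. If $I$ contained $k$ and $l$ with $0<k<l=\max I$, it would contain $k+l$ by \eqref{bracket}. So $I$ has at most one positive element, and $\mf a$ is radial.
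\end{proof}

\subsection{Removable singularities}

\begin{Proposition}\label{prop:dichotomy}
Let $\delta:B^*\to X$ be a local biholomorphism. Then exactly one of the following holds:
\begin{enumerate}
\item $\delta$ extends to a local biholomorphism on $B$;
\item near $0$ we have $\delta=\delta_0\circ\psi$, where $\delta_0$ is a radial map and $\psi$ is a germ of biholomorphism of $(\C^n,0)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The fields of $\delta^*\mf g_X$ extend to $B$. They span $T_0\C^n$ in case 1 and vanish at $0$ in case 2, so the two cases exclude each other. If all these fields vanish at $0$, then Theorem \ref{thm:local} and Lemma \ref{lem:radial} give case 2.

Otherwise, choose $Y=\delta^*a_X$ with $Y(0)\neq0$, and a small $t>0$. For $z$ near $0$ and outside the integral curve of $Y$ through $0$, we have
$$
\delta(z)=\exp(-ta)\,\delta\big(\exp(tY)(z)\big).
$$
As $\exp(tY)(0)\neq0$, the right hand side is a local biholomorphism on a full neighbourhood of $0$. By continuity it agrees with $\delta$ for all small $z\neq0$.
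\end{proof}

\begin{Theorem}\label{thm:removable}
A holomorphic Cartan geometry of type $(G,H)$ on $B^*$ satisfies exactly one of the following:
\begin{enumerate}
\item it extends to a holomorphic Cartan geometry on $B$;
\item in suitable local coordinates, it has a presentation $(\delta_0,A)$ near $0$, where $\delta_0$ is a radial map and $A$ is holomorphic at $0$.
\end{enumerate}
In particular, isolated singularities of geometries of type $(G,H)$ are always removable if and only if $(G,H)$ is not radial.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:puncture}, the geometry has a presentation $(\delta,A)$ on a punctured polydisc, and $A$ extends across $0$. Applying \eqref{gauge} with $u(0)=e$ and $\mathrm d_0u=-A_0$, we may assume that $A_0=0$. By Lemma \ref{lem:nondeg} with $A'=0$, the map $\delta$ is a local biholomorphism near the puncture. If it extends as a local biholomorphism, then $(D^A\delta)_0=\mathrm d_0\delta$ is invertible and the geometry extends. If not, Proposition \ref{prop:dichotomy} gives case 2.

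In case 2, let $\kappa^0$ be the anchor of $(\delta_0,0)$, which vanishes at $0$. The anchor $\kappa=(\id+\kappa^0\circ A)^{-1}\circ\kappa^0$ of $(\delta_0,A)$ vanishes at $0$ too. By \eqref{gauge} and Lemma \ref{lem:puncture}, so does the anchor of any other presentation. The geometry therefore cannot extend, since its anchor would be onto at $0$. For a radial model, the pair $(\delta_0,0)$ shows that case 2 occurs.
\end{proof}

\section{Cartan geometries on Hopf manifolds}\label{classification}

We return to a Hopf manifold $M=W/\Gamma$, with the notation of Section \ref{resonances}. A \textbf{developing pair} $(\rho,\delta)$ consists of a homomorphism $\rho:\Gamma\to G$ and a local biholomorphism $\delta:W\to X$ such that $\delta\circ f=\rho(f)\circ\delta$ for all $f\in\Gamma$.

\subsection{Reduction to flat geometries}

Consider the triples $(\rho,\delta,F)$, where $(\rho,\delta)$ is a developing pair and $F\in\mathcal Z_\rho$. The group $G$ acts on them by
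$$
g\cdot(\rho,\delta,F)=(g\rho g^{-1},\,g\delta,\,\Ad(g)F).
$$

\begin{Theorem}\label{thm:reduction}
Let $(\rho,\delta,F)$ be a triple, and let $A\in\mathcal A_\rho$ be the primitive of $F$. Then $(\delta,A)$ presents a Cartan geometry on $W$ which descends to $M$. This construction is a bijection from the $G$-orbits of triples onto the isomorphism classes of holomorphic Cartan geometries of type $(G,H)$ on $M$. The geometry is flat if and only if $F=0$.
\end{Theorem}

\begin{proof}
\emph{Construction.} The form $A$ vanishes at $0$ by Lemma \ref{lem:forms}. By Lemma \ref{lem:nondeg}, $D^A\delta$ is invertible near the puncture. It is equivariant under $\gamma$, which is a contraction, so it is invertible on all of $W$. The action $f\cdot(z,g)=(f(z),\rho(f)g)$ of $\Gamma$ on $W\times G$ preserves $\theta$ and $P$, so the geometry descends to $M$. Moreover,
$$
\iota_E\big(\mathrm dA+\tfrac12[A,A]\big)=\mathcal L_EA,
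$$
and $\mathcal L_EA=0$ forces $A=0$. So the geometry is flat exactly when $F=0$.

\emph{Normalized sections.} Take any geometry on $M$, and pull its bundle $Q$ back to $W$. Call a section $\sigma$ over $W$ \emph{normalized} if $\iota_E\sigma^*\theta=0$. This is a weighted form of the classical radial gauge. We claim that normalized sections exist and are unique up to right multiplication by a constant.

By Lemma \ref{lem:puncture}, $Q$ is trivial over $W$, so $(Q,\theta)$ extends to $\C^n$. Fix a point of $Q$ above $0$, and let $\sigma(z)$ be its parallel transport along $t\mapsto\varphi_t(z)$, for $0\leq t\leq1$. These paths are $C^1$ in $t$, since $w_j\geq1$, and they depend holomorphically on $z$. So $\sigma$ is holomorphic. Since $\varphi_s\varphi_t=\varphi_{st}$, the section $\sigma$ is parallel along each path, and it is normalized. If $\sigma u$ is normalized too, then \eqref{gauge} shows that $u\circ\varphi_t=u$ for $t>0$. As $u$ extends to $0$ by Lemma \ref{lem:puncture}, it is constant. This proves the claim.

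\emph{Bijectivity.} Let $\sigma$ be a normalized section and $(\delta,A)$ the corresponding presentation. The group $\Gamma$ preserves $\theta$ and $E$, so it permutes the normalized sections. Hence
$$
f\cdot\sigma(z)=\sigma(f(z))\,\rho(f)
$$
for a homomorphism $\rho:\Gamma\to G$. It follows that $\delta\circ f=\rho(f)\circ\delta$ and $f^*A=\Ad(\rho(f))A$. Thus $A\in\mathcal A_\rho$, and $A$ vanishes at $0$. By Lemma \ref{lem:nondeg} with $A'=0$, the map $\delta$ is a local biholomorphism near the puncture, hence on $W$ by equivariance. So the geometry comes from the triple $(\rho,\delta,\mathrm dA)$.

An isomorphism of geometries sends normalized sections to normalized sections, and replacing $\sigma$ by $\sigma g^{-1}$ acts on the triple by $g$. Two triples therefore give isomorphic geometries if and only if they lie in the same orbit.
\end{proof}

The bundle $P$ depends only on $(\rho,\delta)$. The triples $(\rho,\delta,tF)$, for $t\in\C$, give the following generalization of the result of McKay \cite{Mc13} recalled in Section \ref{history}.

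\begin{Corollary}\label{cor:deform}
Every holomorphic Cartan geometry on a Hopf manifold deforms, with the same model and on the same principal bundle, to a flat one.
\end{Corollary}

\subsection{The flat geometries}

It remains to list the developing pairs. For the model of \cite{Bou}, the extension of $\delta$ in case (a) below is proved in that paper.

\begin{Theorem}\label{thm:flat}
Every developing pair $(\rho,\delta)$ on $M$ is of exactly one of the following types.
\begin{enumerate}[label=(\alph*)]
\item The group $\rho(\Gamma)$ fixes a point $x\in X$, and $\delta$ extends to a biholomorphism from $\C^n$ onto the basin of attraction of $x$ for $\rho(\gamma)$, with $\delta(0)=x$.
\item The model is radial, and $\delta=\delta_0\circ\psi$, where $\delta_0$ is a radial map and $\psi$ is an automorphism of $\C^n$ fixing $0$ such that $\psi\Gamma\psi^{-1}\subset GL(n,\C)$.
\end{enumerate}
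Conversely, if $\rho:\Gamma\to G$ is a homomorphism fixing $x$, then every $\rho$-equivariant germ of biholomorphism $(\C^n,0)\to(X,x)$ extends uniquely to a developing map of type (a).
\end{Theorem}

\begin{proof}
We apply Proposition \ref{prop:dichotomy}. In the first case, $\delta$ extends to an equivariant local biholomorphism on $\C^n$, and $x=\delta(0)$ is fixed by $\rho(\Gamma)$. If $\delta(z)=\delta(z')$, then $\delta(\gamma^m(z))=\delta(\gamma^m(z'))$ for all $m$. Taking $m$ large gives $z=z'$. The image of $\delta$ is a neighbourhood of $x$, is invariant under $\rho(\gamma)^{\pm1}$, and consists of points attracted to $x$. So it is the basin. Conversely, an equivariant germ extends by the formula $\delta=\rho(\gamma)^{-m}\circ\delta\circ\gamma^m$, with $m$ large.

In the second case, $\delta=\delta_0\circ\psi$ near $0$, where $\delta_0$ is a radial map with algebra $\mf a$. Since $\Gamma$ normalizes $\delta^*\mf g_X$, the group of germs $\psi\Gamma\psi^{-1}$ normalizes $\mf a$. By Lemma \ref{lem:radial}, we can write $\psi\gamma\psi^{-1}=\exp(Y)\circ\Lambda$, with $Y\in\mf n$ and $\Lambda$ linear with eigenvalues $\beta$. The eigenvalues of $\Lambda_*$ on $\mf n$ are of the form $\beta^{-p}$ with $p\neq0$, so they differ from $1$. As $\mf n$ is abelian, for $Y'\in\mf n$ we have
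$$
\exp(Y')\circ\exp(Y)\circ\Lambda\circ\exp(-Y')=\exp(Y+Y'-\Lambda_*Y')\circ\Lambda.
$$
Choose $Y'$ with $Y+Y'-\Lambda_*Y'=0$, and replace $\psi$ by $\exp(Y')\circ\psi$. The map $\delta\circ\psi^{-1}$ still pulls $\mf g_X$ back to $\mf a$. By Lemma \ref{lem:radial} it is again the germ of a radial map, which we call $\delta_0$. We now have $\psi\gamma\psi^{-1}=\Lambda$.

Any element $\exp(Y_1)\circ\Lambda_1$ of $\psi\Gamma\psi^{-1}$ commutes with $\Lambda$. Hence $\Lambda_*Y_1=Y_1$, so $Y_1=0$, and the whole group is linear. Finally, the formula $\psi=\Lambda^{-m}\circ\psi\circ\gamma^m$ extends $\psi$ to an automorphism of $\C^n$, because $\gamma$ and $\Lambda$ are both contractions. The equality $\delta=\delta_0\circ\psi$ holds on $W$ by analytic continuation.
\end{proof}

Two developing maps of type (a) with the same $\rho$ and $x$ differ by an automorphism of $\C^n$ commuting with $\Gamma$, which is a resonant polynomial map by Lemma \ref{lem:jordan}. Theorems \ref{thm:reduction} and \ref{thm:flat} thus describe every geometry by finitely many parameters. Together with the last assertion of Theorem \ref{thm:PD}, they also tell which models occur.

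\begin{Corollary}\label{cor:existence}
A primary Hopf manifold $W/\langle\gamma\rangle$ carries a holomorphic Cartan geometry of type $(G,H)$ if and only if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item the $r$-jet of $\gamma$ at $0$ is conjugate to the $r$-jet at $o$ of an element of $H$;
\item $\gamma$ is conjugate to a linear map $\Lambda$, and $\delta_0\circ\Lambda=g\circ\delta_0$ for some radial map $\delta_0$ and some $g\in G$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
For $n=2$ and $X=\mathcal O(k)$, the list in \cite{MP} includes some families called hyperresonant. Theorem \ref{thm:flat} leaves no room for a third type. A member of these families must be of type (a) or (b), or else have a developing map which degenerates along a curve. We have not compared the two lists formula by formula, so we give an independent check of Proposition \ref{prop:dichotomy} in this case.

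A holomorphic map $W\to\mathcal O(k)$ is given by entire functions $a,b,c$, where $a$ and $b$ have no common zero in $W$. In the usual chart it reads $(a/b,c/b^k)$, and its Jacobian form is $J/b^{k+2}$, where
$$
J=b\,\mathrm da\wedge\mathrm dc-a\,\mathrm db\wedge\mathrm dc-k\,c\,\mathrm da\wedge\mathrm db.
$$
The map is a local biholomorphism exactly when $J$ has no zero in $W$, and then $J(0)\neq0$. If $(a,b)(0)\neq0$, the map extends across $0$. Otherwise $c\,\mathrm da\wedge\mathrm db$ is nonzero at $0$, and the map is $\varpi$ in the local coordinates $c^{-1/k}(a,b)$.
\end{Remark}

\section{Order and curvature}\label{applications}

\subsection{The optimal order}

We first build a small model. It is a subgroup of the sub-resonant group with translations used in \cite{Bou}. Let $\mf u$ be the span of the fields $z^q\partial_j$ such that $\beta_j=\beta^{q+p}$ for some $p\in\N^n\setminus\{0\}$. It contains the constant fields, and its elements have degree at most $r-1$. It is the sum of the eigenspaces of $(\gamma_s)_*$ for the eigenvalues $\beta^p$ with $p\neq0$. So $\mf u$ is a Lie algebra, and $\Gamma$ normalizes it by Lemma \ref{lem:jordan}.

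Give $z_j$ the weight $w_j$. The elements of $\mf u$ strictly lower the weighted degree of polynomials. Hence $\mf u$ integrates to a unipotent algebraic group $N$ of polynomial automorphisms of $\C^n$, which contains the translations. The stabilizer $N_0$ of $0$ is the exponential of the subalgebra of fields vanishing at $0$.

If $f\in\Gamma$ has a unipotent linear part, then $f=\id$. Indeed, some positive power of $f$ lies in $\langle\gamma\rangle$ and must be trivial, and a germ of finite order is conjugate to its linear part. We therefore get an effective model
\begin{equation}\label{smallmodel}
(G_\Gamma,H_\Gamma)=(\Gamma\ltimes N,\ \Gamma\ltimes N_0),\qquad X=\C^n,
\end{equation}
where $\Gamma$ has the discrete topology. The inclusions $\Gamma\subset G_\Gamma$ and $W\subset\C^n$ form a developing pair.

\begin{Theorem}\label{thm:order}
\begin{enumerate}
\item Every Hopf manifold carries a flat effective holomorphic Cartan geometry of order at most $\max(r-1,1)$.
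\item For every $\beta$ with $r\geq2$, there is a primary Hopf manifold with eigenvalues $\beta$ on which every holomorphic Cartan geometry has order at least $r-1$, and every one with an algebraic model has order at least $r$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. Let $k=\max(r-1,1)$, and suppose that $f\circ\exp(Y)\in H_\Gamma$ has a trivial $k$-jet. The linear part of $f$ is then unipotent, so $f=\id$. The $k$-jet of $Y$ is nilpotent with trivial exponential, so it vanishes. As $Y$ has degree at most $k$, we get $Y=0$.

2. Choose a resonance $\beta_j=\beta^p$ with $|p|=r$, and note that $p_j=0$. Let $\gamma=\gamma_s\gamma_u$ with $\gamma_u(z)=z+z^pe_j$. This contraction is not linearizable, since its linear part is semisimple and its $r$-jet is not. By Theorems \ref{thm:reduction} and \ref{thm:flat}, any geometry on $W/\langle\gamma\rangle$ yields a developing pair of type (a) with the same model. We may assume that $\delta(0)=o$, and we use $\delta$ as a chart of $X$ at $o$.

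The algebra $\delta^*\mf g_X$ is stable under $\gamma^*$, hence under $\gamma_u^*$ by Lemma \ref{lem:jordan}. Pick $i$ with $p_i>0$, and $Y\in\delta^*\mf g_X$ with $Y(0)=\partial_i$. Then $\delta^*\mf g_X$ contains
$$
\gamma_u^*Y-Y=-p_i\,z^{p-e_i}\partial_j+O(|z|^r).
$$
This field vanishes at $0$ to order exactly $r-1$. Its flow gives elements of $H$ whose $(r-2)$-jet is trivial and whose $(r-1)$-jet is not. So the order is at least $r-1$.

If the model is algebraic, the image of $H$ in $\mathcal D^r(\C^n)$ is an algebraic subgroup. It contains the $r$-jet of $\gamma$, hence that of its unipotent part $\gamma_u$. This jet is nontrivial, and it is trivial up to order $r-1$. So the order is at least $r$.
\end{proof}

The model of \cite{Ma} is algebraic of order $r$, so both bounds in 2 are attained. They are optimal for given eigenvalues, although a particular manifold, for instance a linear one, may admit a smaller order. Since $r$ is unbounded, no finite list of models suffices for all the Hopf manifolds of a given dimension.

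\subsection{Existence of curved geometries}

We call a resonance $\beta_j=\beta^p$ \textbf{mixed} if $p$ has at least two nonzero entries.

\begin{Theorem}\label{thm:curved}
If $\beta$ has no mixed resonance, then every effective holomorphic Cartan geometry on $M$ is flat. This holds in particular on every Hopf surface. Conversely, if $M$ is primary and $\beta$ has a mixed resonance, then $M$ carries an effective holomorphic Cartan geometry which is not flat.
\end{Theorem}

\begin{proof}
Let $(\rho,\delta,F)$ be a triple with an effective model and $F\neq0$. By Lemma \ref{lem:forms}, some $\beta^p\beta_i\beta_l$ with $i\neq l$ is an eigenvalue of $\Ad(\rho(\gamma))$. The map $a\mapsto\delta^*a_X$ embeds $\mf g$ in the holomorphic vector fields on $\C^n$, and turns $\Ad(\rho(\gamma))$ into $\gamma_*$. By Lemma \ref{lem:jordan}, the eigenvalues of $\Ad(\rho(\gamma))$ are therefore of the form $\beta_j\beta^{-q}$. We obtain the mixed resonance $\beta_j=\beta^{p+q}\beta_i\beta_l$. For $n=2$ this is impossible, since $|\beta_1\beta_2|<|\beta_j|$.

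Conversely, let $\Gamma=\langle\gamma\rangle$, and suppose that $\beta_j=\beta^p\beta_i\beta_l$ with $i\neq l$. We use the model \eqref{smallmodel}. Its Lie algebra identifies with $\mf u$, on which $\Ad(\gamma)$ acts as $\gamma_*$. Let $\mathcal Z_s$ be the space of closed $\mf u$-valued $2$-forms $F$ with $\gamma_s^*F=(\gamma_s)_*F$. Here $\gamma_s^*$ acts on the form and $(\gamma_s)_*$ on its values. This space is finite dimensional, and it contains
$$
\mathrm d\iota_E\big(z^p\,\mathrm dz_i\wedge\mathrm dz_l\big)\otimes\partial_j.
$$
This form is nonzero, because $\iota_E\mathrm d\iota_E=\mathcal L_E\iota_E$. The operator $\gamma_u^*\otimes(\gamma_u)_*^{-1}$ preserves $\mathcal Z_s$, and it is unipotent by Lemma \ref{lem:jordan}. So it fixes some $F\neq0$. Then $\gamma^*F=\gamma_*F$, that is, $F\in\mathcal Z_\rho$. By Theorem \ref{thm:reduction}, the corresponding geometry is not flat.
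\end{proof}

\begin{Example}
Let $\gamma=\diag(\frac12,\frac13,\frac16)$. With the affine model and its standard developing pair, the form $F=\mathrm dz_1\wedge\mathrm dz_2\otimes\partial_3$ gives a holomorphic affine connection with nonzero torsion. On the other hand, a contraction with eigenvalues $(\frac12,\frac13,\frac18)$ is resonant and need not be linearizable, but every effective holomorphic Cartan geometry on its Hopf manifold is flat.
\end{Example}

\end{document}
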